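\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theoremb}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathscr G}
\newcommand{\cP}{\mathcal P}
\newcommand{\p}{{\overline p}}
\newcommand{\rc}{\mathring{\mathtt c}}
\newcommand{\tv}{\mathtt v}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\sd}{sd}
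\DeclareMathOperator{\Sing}{Sing}

\title[Invariance and Hurewicz theorems in intersection homotopy]{Short proofs of the invariance and Hurewicz theorems for intersection homotopy groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chataur, Saralegi-Aranguren and Tanr\'e proved two theorems on the intersection homotopy groups of CS sets: a topological invariance when the regular part is unchanged, and a Hurewicz theorem with values in intersection homology. We give short proofs of both. They need no local coefficients and no separate study of the fundamental group. An elementary general position lemma reduces each theorem to a conical chart. There, the first follows from the connectivity of a join and the second from one exact sequence, under a weaker hypothesis on the links.
\end{abstract}

\maketitle

\section*{Introduction}

A perversity $\p$ on a filtered space $X$ singles out the \emph{allowable} simplexes, those which meet each singular stratum in a sufficiently small set. Allowability does not pass to faces, and there are two ways around this. The allowable chains with allowable boundary form a complex, which computes the intersection homology $H^\p_*(X)$ of Goresky and MacPherson \cite{GM,King}. The simplexes all of whose faces are allowable form a simplicial set $\G_\p X$, introduced by Gajer \cite{Gajer}. Its homotopy groups are the \emph{intersection homotopy groups} $\pi^\p_*(X)$. The classical Hurewicz map, followed by the map $H_*(\G_\p X)\to H_*^\p(X)$ induced by the inclusion of chains, gives
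\[
h^\p_*\colon \pi_*^\p(X,x_0)\to \widetilde H_*^\p(X).
\]

The main results of Chataur, Saralegi-Aranguren and Tanr\'e in \cite{CST} are the next two theorems. In the first, $X^*$ is the intrinsic stratification of \cite{King}.

\begin{theorem}\label{thm:A}
Let $\p$ be a Goresky--MacPherson perversity and $X$ a CS set with no stratum of codimension~$1$. If $X$ and $X^*$ have the same regular part, the identity induces isomorphisms $\pi_j^\p(X,x_0)\cong\pi_j^\p(X^*,x_0)$ for all $j$ and all regular points $x_0$.
\end{theorem}

\begin{theorem}\label{thm:B}
Let $\p$ be any perversity on a CS set $X$ with $\pi_0^\p(X)=0$, and let $x_0$ be a regular point.
\begin{enumerate}[i)]
\item The map $h_1^\p$ identifies $\widetilde H_1^\p(X)$ with the abelianisation of $\pi_1^\p(X,x_0)$.
\item Let $k\geq2$. If $\pi_j^\p(X)=\pi_j^\p(L)=0$ for all $j\leq k-1$ and all links $L$, then $h_j^\p$ is bijective for $j\leq k$ and surjective for $j=k+1$.
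\end{enumerate}
\end{theorem}

In \cite{CST}, degree one has its own proof in both theorems; for Theorem~\ref{thm:B} it is a surgery on $2$-chains. The higher degrees of Theorem~\ref{thm:A} use homology with local coefficients and King's comparison of the charts of $X$ and $X^*$. Both proofs rely on the pseudo-barycentric subdivisions of \cite{CSTdim}, which are built there from a notion of strong general position. Saralegi-Aranguren and Tanr\'e later extended Theorem~\ref{thm:A} to coarsenings with general perversities, by factoring a coarsening into simple ones \cite{ST}.

We prove both theorems without using any result of these papers. The simplification comes from three observations.

\smallskip
$\bullet$ To subdivide while keeping allowability, it is enough to choose each new vertex outside finitely many proper affine subspaces. This gives at once the small simplexes theorem for intersection chains and a homotopical version of it for $\G_\p$ (Proposition~\ref{prop:small}).

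\smallskip
$\bullet$ In a chart of a coarser stratification, the removal of a fine stratum gives a map whose homotopy fibres are joins. Their connectivity is what Theorem~\ref{thm:A} requires, in all degrees at once.

\smallskip
$\bullet$ Theorem~\ref{thm:B} follows from the vanishing, in a range, of the homology of the quotient $C_*^\p(X)/C_*(\G_\p X)$. In a chart this is immediate from the cone formulas. The hypothesis on the links which appears in this way is empty for $k=1$, so that i) and ii) are cases of one statement (Theorem~\ref{thm:comparison}).

\smallskip
The general plan, an induction over strata by Mayer--Vietoris arguments, is King's \cite{King} and is also that of \cite{CST}. The Kan property and the homotopy groups of a cone are due to Gajer. The idea of moving the barycentres and Proposition~\ref{prop:small}\,b) come from \cite{CSTdim}. For path-connected open sets, Proposition~\ref{prop:small}\,a) is deduced in \cite[Proposition 3.4]{CSTtrunc} from the Van Kampen and Mayer--Vietoris theorems of \cite{CST}. We include proofs of all these statements. Our join is a space-level form of King's local computation, which \cite{CST} carries out with local coefficients.

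\medskip
\paragraph{\bf Notation and convention.}
Chains are unnormalised and have integer coefficients. A map is \emph{$r$-connected} if its homotopy fibres are $(r-1)$-connected. The vanishing of a homotopy group is meant at every basepoint. We write $[a_0,\dots,a_m]$ for the affine simplex with these ordered vertices, and $b*\alpha$ for the affine simplex obtained from $\alpha$ by adding $b$ as first vertex.

Sections~\ref{sec:background}--\ref{sec:charts} contain the common material. Sections~\ref{sec:invariance} and~\ref{sec:hurewicz} are independent of each other.

\section{Background on CS sets and allowable simplexes}\label{sec:background}

\subsection{CS sets and perversities}
A \emph{filtered space} of dimension $n$ is a Hausdorff space with closed subsets $\emptyset=X_{-1}\subset X_0\subset\dots\subset X_{n-1}\subsetneq X_n=X$. The components of $X_i\setminus X_{i-1}$ are its \emph{strata} of dimension $i$. They are \emph{regular} if $i=n$ and \emph{singular} otherwise. We denote by $\rc L=L\times[0,1[\,/\,L\times\{0\}$ the open cone on $L$ and by $\tv$ its apex, with $\rc\,\emptyset=\{\tv\}$.

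\begin{definition}[\cite{Sieb}]
A filtered space $X$ is a \emph{CS set} if each $X_i\setminus X_{i-1}$ is an $i$-manifold and each point $x$ of a singular stratum $S$ of dimension $i$ has an open neighbourhood
\[
V\cong\R^i\times\rc L,\qquad x=(0,\tv),\qquad V\cap X_{i+j+1}\cong\R^i\times\rc L_j\quad(j\geq-1),
\]
where $L$ is a compact filtered space of dimension $n-i-1$. We call $V$ a \emph{chart} at $x$ and $L$ a \emph{link}.
\end{definition}

Charts at $x$ form a basis of neighbourhoods of $x$, and $V\cap S=V\cap X_i=\R^i\times\{\tv\}$. We use two standard facts. The strata of a CS set form a locally finite family \cite[Lemma 2.3.8]{Fr}. The intrinsic stratification $X^*$ is a CS set whose strata are unions of strata of $X$ (\cite{King}, \cite[Section 2.10]{Fr}).

A \emph{perversity} $\p$ assigns an element of $\Z\cup\{\pm\infty\}$ to each singular stratum. We work with the complementary perversity,
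\[
q(S)=D\p(S)=\codim S-2-\p(S).
\]
The perversity $\p$ is of \emph{Goresky--MacPherson} type if $q$ is a function of the codimension, taken $\geq2$, with $q(2)=0$ and $q(c)\leq q(c+1)\leq q(c)+1$.

\subsection{Allowable simplexes}
As in \cite{CST,CSTdim}, a subset $A$ of a simplex has $\dim A\leq d$ if it lies in a finite union of simplexes, or equivalently of affine subspaces, of dimension $\leq d$. We set $\dim\emptyset=-\infty$. The dimension of a finite union is the largest dimension of its terms.

\begin{definition}
A singular simplex $\sigma\colon\Delta^\ell\to X$ is \emph{allowable} if $\dim\sigma^{-1}S\leq\ell-2-q(S)$ for each singular stratum $S$. It is \emph{full} if all its faces, itself included, are allowable. A chain is allowable if its simplexes are.
\end{definition}

From now on $X$ is a CS set with a perversity $\p$. For $Z\subset X$, we write $\G Z$ for the set of full simplexes of $X$ with image in $Z$. We write $C^\p_*(Z)$ for the complex of allowable chains in $Z$ with allowable boundary. If $Z$ is open, or is a link placed in its chart as $\{0\}\times L\times\{1/2\}$, local finiteness shows that these are the objects attached to the filtration and perversity induced on $Z$. Thus $\pi_*^\p(Z)=\pi_*(\G Z)$ and $H_*^\p(Z)=H_*(C_*^\p(Z))$.

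The following remarks are immediate, since allowability is a lower bound on the codimension of the sets $\sigma^{-1}S$.
\begin{enumerate}[(R1)]
\item If $\sigma$ is allowable and $\alpha\colon\Delta^m\to\Delta^\ell$ is an affine map whose image has interior points, then $\sigma\alpha$ is allowable.
\item A simplex is allowable if it is so on each top-dimensional simplex of a linear triangulation of its domain.
\item A homotopy which keeps each point in its stratum does not change the sets $\sigma^{-1}S$. It therefore induces a simplicial homotopy on full simplexes.
\end{enumerate}

\section{Gajer spaces and small simplexes}\label{sec:gajer}

\begin{proposition}[\cite{Gajer}]\label{prop:kan}
The set $\G Z$ is a Kan subcomplex of $\Sing Z$.
\end{proposition}

\begin{proof}
It is closed under faces by definition and under degeneracies by (R1). Let $f\colon\Lambda^\ell_k\to Z$ be a horn of full simplexes. Star $\Delta^\ell$ at the barycentre of the missing face. Let $\rho\colon\Delta^\ell\to\Lambda_k^\ell$ be the simplicial retraction sending this barycentre to the $k$th vertex. Each top-dimensional simplex of the subdivided $\Delta^\ell$, or of the subdivided missing face, is mapped onto a facet of the horn. By (R1) and (R2), $f\rho$ is full.
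\end{proof}

\subsection{General position}

\begin{lemma}\label{lem:generic}
Let $A\subset\Delta^\ell$ and let $\alpha\colon\Delta^m\to\Delta^\ell$ be affine, with $m\geq-1$. For all $b\in\Delta^\ell$ outside finitely many proper affine subspaces,
\begin{equation}\label{eq:generic}
\dim(b*\alpha)^{-1}A\leq\max\bigl(\dim\alpha^{-1}A,\ \dim A+m+1-\ell\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Cover $A$ by finitely many affine subspaces $E$ of dimension $\leq\dim A$, and consider for each of them the affine span of $E\cup\alpha(\Delta^m)$. Take $b$ outside those spans which are proper. If the span is proper, $(b*\alpha)^{-1}E$ lies in the face $\Delta^m$, where $b*\alpha$ equals $\alpha$. If it is the whole space, $b*\alpha$ is transverse to $E$, and $\dim(b*\alpha)^{-1}E\leq m+1-\codim E$.
\end{proof}

For each singular simplex $\sigma\colon\Delta^\ell\to X$, allowable or not, we choose by induction on $\ell$ a point $b_\sigma\in\Delta^\ell$ and a triangulation of the prism $\Delta^\ell\times[0,1]$. The choices made for the faces of $\sigma$ triangulate
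\[
(\Delta^\ell\times\{0\})\cup(\partial\Delta^\ell\times[0,1]),
\]
the bottom being left undivided. We call this complex the \emph{base}, and triangulate the prism as the cone on the base from $(b_\sigma,1)$. By projection, each simplex of the prism gives an affine simplex $\alpha$ of $\Delta^\ell$, and we call $\sigma\alpha$ a \emph{piece} of $\sigma$. We require of $b_\sigma$ that
\begin{itemize}
\item its barycentric coordinates exceed $1/(2\ell+2)$;
\item it satisfies \eqref{eq:generic} for each $A=\sigma^{-1}S$ and each $\alpha$ which is empty or comes from the base.
\end{itemize}
The first condition defines a non-empty open set. The second removes finitely many proper affine subspaces, as $\sigma$ meets finitely many strata. So $b_\sigma$ exists.

The top of the prism is divided into simplexes $[b_\ell,\dots,b_0]$, one for each flag $\sigma=\tau_\ell>\dots>\tau_0$ of faces, where $b_j=b_{\tau_j}$. Let $\sd\sigma$ be the signed sum of the pieces $\sigma[b_\ell,\dots,b_0]$, and $\Theta\sigma$ the signed sum of the pieces of dimension $\ell+1$. Exactly as for barycentric subdivision \cite[Proposition 2.21]{Hatcher}, $\sd$ is a chain map and $\partial\Theta+\Theta\partial=\mathrm{id}-\sd$. By the first condition, $\sd$ multiplies diameters in $\Delta^\ell$ by at most $1-1/(2\ell+2)$. Hence $\sd^r\sigma$ consists of restrictions of $\sigma$ to arbitrarily small simplexes when $r$ is large.

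\begin{lemma}\label{lem:pieces}
\begin{enumerate}[a)]
\item If $\sigma$ is full, all its pieces are full.
\item If $\sigma$ is allowable, so are $\sd\sigma$, $\Theta\sigma$ and, for $\ell\geq1$, the pieces $\sigma[b_\ell,\dots,b_1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Faces of pieces are pieces, so we only check allowability. The pieces coming from the base are allowable by induction on $\ell$. The others have the form $\sigma(b_\sigma*\alpha)$, and \eqref{eq:generic} bounds the dimension of the preimage of $S$ by $(m+1)-2-q(S)$.

b) For $\sd\sigma$ and $\Theta\sigma$, use (R1). For an arbitrary simplex $\sigma$, apply \eqref{eq:generic} to $\alpha=[b_{\ell-1},\dots,b_1]$, for which $m=\ell-2$. By induction on $\ell$, starting from the empty $\alpha$, we get
\[
\dim(\sigma[b_\ell,\dots,b_1])^{-1}S\leq\dim\sigma^{-1}S-1.\qedhere
\]
\end{proof}

\subsection{Open covers}

\begin{proposition}\label{prop:small}
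Let $U_1,U_2$ be open in $X$ and $U=U_1\cup U_2$.
\begin{enumerate}[a)]
\item The inclusion $\G U_1\cup\G U_2\subset\G U$ is a weak equivalence. Hence $\G U$ is the homotopy pushout of $\G U_1\leftarrow\G(U_1\cap U_2)\to\G U_2$.
\item The inclusion $C_*^\p(U_1)+C_*^\p(U_2)\subset C_*^\p(U)$ is a quasi-isomorphism.
\end{enumerate}
\end{proposition}

\begin{proof}
a) We use the realisation $\|\cdot\|$ which ignores degeneracies; it is naturally equivalent to the usual one \cite{RS}. By Lemma~\ref{lem:pieces}\,a), the triangulated prisms define a homotopy of $\|\G U\|$ from the identity to a map $s$ which sends each cell into the cells of its subdivision. This homotopy preserves $\|\G U_1\|$ and $\|\G U_2\|$. A compact set meets finitely many cells, so some iterate of $s$ sends it into $\|\G U_1\cup\G U_2\|$. Thus every map from $(D^j,S^{j-1})$ to the pair $(\|\G U\|,\|\G U_1\cup\G U_2\|)$ deforms into the subspace.

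b) By Lemma~\ref{lem:pieces}\,b) and the homotopy formula, $\sd$ and $\Theta$ preserve $C^\p_*(Z)$ for every $Z$. So $\sd$ induces the identity on the homology of the quotient of our two complexes. It remains to see that each $\xi\in C_\ell^\p(U)$ is sent into the sum by an iterate of $\sd$. This is clear for $\ell=0$, so let $\ell\geq1$.

Write the support of $\xi$ as $K_1\cup K_2$, with $K_a\subset U_a$ compact. After subdividing $\xi$, we may assume that each of its simplexes which meets $K_a$ lies in $U_a$. For any simplex $\sigma$, let $\sd'\sigma$ be the part of $\sd\sigma$ formed by the terms $\sigma[b_\ell,\dots,b_0]$ with $\sigma(b_0)\in K_1$. Then $\sd'\xi$ lies in $U_1$ and $\sd\xi-\sd'\xi$ lies in $U_2$.

In $\partial\sd'\sigma$, the faces omitting $b_\ell$ add up to $\sd'\partial\sigma$, and those omitting $b_j$ with $0<j<\ell$ cancel in pairs. Those omitting $b_0$ are allowable when $\sigma$ is, by Lemma~\ref{lem:pieces}\,b). As $\sd'\xi$ and $\sd'\partial\xi$ are allowable, we get $\sd'\xi\in C_*^\p(U_1)$. Therefore $\sd\xi-\sd'\xi\in C_*^\p(U_2)$.
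\end{proof}

\section{Conical charts}\label{sec:charts}

\begin{proposition}\label{prop:cone}
Let $V\cong\R^i\times\rc L$ be a chart at $x\in S$ and set $q=q(S)$.
\begin{enumerate}[a)]
\item An allowable simplex of $V$ of dimension $\leq q+1$ lies in $V\setminus S$. In particular, the inclusion $\G(V\setminus S)\to\G V$ is $(q+1)$-connected. Moreover $\G(V\setminus S)\simeq\G L$.
\item For $j>q$, we have $\pi_j(\G V)=0$ and $\widetilde H_j^\p(V)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
a) The first claim is the allowability condition for $S$. The last is (R3), applied to the retraction of $\R^i\times L\times\,]0,1[$ onto $L$.

b) Set $t\cdot(u,[y,s])=(tu,[y,ts])$ for $t\in[0,1]$. This keeps each point in its stratum for $t>0$ and sends $V$ to $x$ for $t=0$. To an allowable $\sigma\colon\Delta^j\to V$ we associate the cone $c\sigma\colon(1-t)e+tz\mapsto t\cdot\sigma(z)$, defined on $e*\Delta^j$. Away from the apex $e$, the preimage of a stratum under $c\sigma$ is the cone on its preimage under $\sigma$, so its codimension is large enough. The apex is sent to $S$ and has codimension $j+1\geq q+2$. Hence $c\sigma$ is allowable.

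A reduced allowable $j$-cycle $\xi$ thus bounds the allowable chain $c\xi$. Likewise, coning from the barycentre extends any map $\partial\Delta[j+1]\to\G V$ to a $(j+1)$-simplex, which is full by (R2). We conclude with Proposition~\ref{prop:kan}. Note that $\G V$ is not empty, since $V$ contains regular points.
\end{proof}

The passage from charts to $X$ is the following form of King's induction; compare \cite[Section 5.1]{Fr}.

\begin{lemma}\label{lem:localglobal}
Let $\cP$ be a property of open subsets of $X$ such that:
\begin{enumerate}[1)]
\item $\cP$ holds for the open subsets of the regular part, and passes to directed unions;
\item if $\cP$ holds for $U_1$, $U_2$ and $U_1\cap U_2$, it holds for $U_1\cup U_2$;
\item if $V$ is a chart at a point of a singular stratum $S$ and $\cP$ holds for $V\setminus S$, it holds for $V$.
\end{enumerate}
Then $\cP$ holds for all open subsets of $X$.
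\end{lemma}

\begin{proof}
Suppose that $\cP$ holds on a family of open sets which is stable under intersection. It then holds for finite unions of members, by 2) and induction on their number, and for all unions, by 1).

We show by descending induction on $i$ that $\cP$ holds for all open subsets of $X\setminus X_i$. For $i=n-1$ this is 1). Assume it for $i$, and let $V\cong\R^i\times\rc L$ be a chart. The sets $C\times\rc_\eps L$, where $C$ is an open box and $\rc_\eps L$ is the cone truncated at height $\eps$, are again charts. They satisfy $\cP$ by 3). Together with the open subsets of $V\setminus X_i$, they form a basis of $V$ stable under intersection. So all open subsets of $V$ satisfy $\cP$. Finally, the open subsets of such charts and those of $X\setminus X_i$ form a basis of $X\setminus X_{i-1}$ stable under intersection.
\end{proof}

\section{Topological invariance}\label{sec:invariance}

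Theorem~\ref{thm:A} is the case $Y=X^*$ of the next statement.

\begin{theoremb}\label{thm:coarsening}
Let $X$ and $Y$ be CS sets with the same underlying space and the same regular part, each stratum of $Y$ being a union of strata of $X$. Suppose that $X$ has no stratum of codimension~$1$, and let $\p$ be a Goresky--MacPherson perversity. Then the identity induces a weak equivalence $\G_\p X\to\G_\p Y$.
\end{theoremb}

Let $T$ be a singular stratum of $Y$. A stratum of $X$ of largest dimension in $T$ is open in $T$, so $\codim T\geq2$. Each stratum $S\subset T$ of $X$ has $\dim S\leq\dim T$, hence
\begin{equation}\label{eq:growth}
0\leq q(T)\leq q(S)\leq q(T)+\dim T-\dim S.
\end{equation}
We write $\G$ for the full simplexes of $X$ and $\G'$ for those of $Y$. As $q(T)\leq q(S)$, we have $\G U\subset\G'U$ for every $U$. The key point is that $\G'$ obeys the cone formula of $X$.

\begin{proposition}\label{prop:join}
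Let $V$ be a chart of $X$ at $x\in S$. Then $\pi_j(\G'V)=0$ for $j>q(S)$, and the inclusion $\G'(V\setminus S)\to\G'V$ is $(q(S)+1)$-connected.
\end{proposition}

\begin{proof}
Let $T\supset S$ be the stratum of $Y$ through $x$, and set $i=\dim S$ and $m=\dim T$. Choose a chart $W\cong\R^m\times\rc L'$ of $Y$ at $x$ with $W\subset V$. For small $\eps>0$, the homotopy
\[
(u,[y,s])\mapsto\bigl((1-t)u,[y,(1-t+t\eps)s]\bigr)
\]
of $V\cong\R^i\times\rc L$ ends in $W$. It keeps each point in its stratum of $X$, hence in its stratum of $Y$. By (R3), the pair $(\G'V,\G'(V\setminus S))$ is a retract up to homotopy of $(\G'W,\G'(W\setminus S))$. So it suffices to prove both claims for $W$. The first follows from Proposition~\ref{prop:cone} for $Y$, because $q(T)\leq q(S)$.

For the second, write $W\cap S=B\times\{\tv\}$ and $A=\R^m\setminus B$. The set $B$ is closed in $\R^m$ and is an $i$-manifold. Alexander duality \cite[Section 6.9]{Spanier} gives $H_{j+1}(\R^m,A)\cong H_c^{m-j-1}(B)$, so
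\begin{equation}\label{eq:alexander}
\widetilde H_j(A)=0\quad\text{for } j<m-i-1.
\end{equation}
Let $Z=\G'(\{0\}\times\rc L')$ and $Z^\circ=\G'(\{0\}\times(\rc L'\setminus\{\tv\}))$. The stratum of $Y$ through a point of $W$ does not depend on its coordinate in $\R^m$, so $\G'W=\Sing\R^m\times Z\simeq Z$. Now $W\setminus S$ is the union of the open sets $A\times\rc L'$ and $\R^m\times(\rc L'\setminus\{\tv\})$. By Proposition~\ref{prop:small}\,a), $\G'(W\setminus S)$ is, over $Z$, the homotopy pushout of
\[
\Sing A\times Z\longleftarrow\Sing A\times Z^\circ\longrightarrow Z^\circ.
\]
The homotopy fibre of a map out of a homotopy pushout is the homotopy pushout of the homotopy fibres \cite{Mather}. The homotopy fibres of $\G'(W\setminus S)\to\G'W$ are therefore the joins $A*F$, where $F$ is a homotopy fibre of $Z^\circ\to Z$. By Proposition~\ref{prop:cone}\,a) for $Y$, the space $F$ is $q(T)$-connected, and in particular connected.

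If $m=i$, then $B$ is open and closed in $\R^m$, so $A=\emptyset$ and $A*F=F$. If $m>i$, then $A\neq\emptyset$, so $A*F$ is simply connected. Its reduced homology vanishes in degrees $\leq q(T)+m-i$, by \eqref{eq:alexander} and the K\"unneth formula for joins \cite[Section 2]{Milnor}. In both cases $A*F$ is $(q(T)+m-i)$-connected, hence $q(S)$-connected by \eqref{eq:growth}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coarsening}]
We apply Lemma~\ref{lem:localglobal} in $X$ to the property ``$\G U\to\G'U$ is a weak equivalence''. In the regular part both sides equal $\Sing U$, and both commute with directed unions. Condition 2) follows from Proposition~\ref{prop:small}\,a) for $X$ and for $Y$. For condition 3), consider the square
\[
\xymatrix{
\G(V\setminus S)\ar[r]\ar[d]_{\simeq}&\G V\ar[d]\\
\G'(V\setminus S)\ar[r]&\G'V.
}
\]
By Propositions~\ref{prop:cone} and~\ref{prop:join}, the horizontal maps are bijective on $\pi_j$ for $j\leq q(S)$, and their targets have $\pi_j=0$ for $j>q(S)$. The right vertical map is thus a weak equivalence.
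\end{proof}

\begin{remark}
The perversities enter only through \eqref{eq:growth}. The proof therefore applies to any integer-valued perversities on $X$ and $Y$ related by these inequalities; compare \cite{ST}. The hypothesis on the regular parts ensures that $F$ is non-empty and connected. If $T$ were regular, $F$ would be empty and $A*F=A$ could have a fundamental group. This is what happens in the counterexample of \cite{CST}, the double suspension of the Poincar\'e sphere.
\end{remark}

\section{The Hurewicz theorem}\label{sec:hurewicz}

We return to a CS set $X$ with an arbitrary perversity $\p$.

\begin{theoremb}\label{thm:comparison}
Let $k\geq1$. Suppose that, for each singular stratum $S$ with $q(S)<k$ and each link $L$ of a point of $S$,
\begin{equation}\label{eq:links}
\pi_r^\p(L)=0\quad\text{for } 1\leq r\leq q(S).
\end{equation}
Then $H_j(\G X)\to H_j^\p(X)$ is bijective for $j\leq k$ and surjective for $j=k+1$.
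\end{theoremb}

\begin{proof}
Set $Q(U)=C_*^\p(U)/C_*(\G U)$. By the long exact sequence, it suffices to prove for $U=X$ the property
\[
H_j(Q(U))=0\quad\text{for all } j\leq k+1.
\]
We use Lemma~\ref{lem:localglobal}. The complex $Q$ is zero in the regular part and commutes with directed unions. By Proposition~\ref{prop:small}, the natural map
\[
\bigl(C_*^\p(U_1)+C_*^\p(U_2)\bigr)/C_*(\G U_1\cup\G U_2)\to Q(U_1\cup U_2)
\]
is a quasi-isomorphism. Its source is the cokernel of the injection $Q(U_1\cap U_2)\to Q(U_1)\oplus Q(U_2)$, and condition 2) follows.

For condition 3), let $V\cong\R^i\times\rc L$ be a chart at a point of $S$, set $q=q(S)$, and let $0\leq j\leq k+1$.

\smallskip
$\bullet$ Suppose $j\leq q+1$. By Proposition~\ref{prop:cone}\,a), the complexes $Q(V\setminus S)$ and $Q(V)$ coincide in degrees $\leq j$. So $H_j(Q(V))$ is a quotient of $H_j(Q(V\setminus S))=0$.

\smallskip
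$\bullet$ Suppose $j\geq q+2$, so that $q<k$. By \eqref{eq:links} and Proposition~\ref{prop:cone}, the components of $\G V$ are contractible. If $j\leq1$, then $q<0$ and there is exactly one component. Thus, in the exact sequence
\[
\widetilde H_j^\p(V)\to H_j(Q(V))\to\widetilde H_{j-1}(\G V),
\]
the last term is zero. The first is zero by Proposition~\ref{prop:cone}\,b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
For $k=1$, condition \eqref{eq:links} is empty, so $H_1(\G X)\cong H_1^\p(X)$. As $\G X$ is connected, $H_1(\G X)$ is the abelianisation of $\pi_1(\G X,x_0)$. This proves i).

In ii), the hypothesis on the links implies \eqref{eq:links}, and $\G X$ is $(k-1)$-connected with $k\geq2$. By the classical Hurewicz theorem, $\pi_j(\G X,x_0)\to\widetilde H_j(\G X)$ is bijective for $j\leq k$ and surjective for $j=k+1$. By Theorem~\ref{thm:comparison}, the same is true of $\widetilde H_j(\G X)\to\widetilde H_j^\p(X)$, and $h_j^\p$ is the composite of these two maps.
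\end{proof}

\begin{remark}
The proof of ii) uses only \eqref{eq:links}. The links need not be connected, and nothing is asked of them along the strata with $D\p(S)\leq0$ or $D\p(S)\geq k$.
\end{remark}

\end{document}
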